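\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{teo}{Theorem}
\renewcommand{\theteo}{\Alph{teo}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Question}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\POut}{\operatorname{POut}}
\newcommand{\PAut}{\operatorname{PAut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\sm}{\smallsetminus}

\numberwithin{equation}{section}

\begin{document}

\title{Outer automorphisms, support graphs, and RAAGs of finite index}
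\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite graphs $\Gamma$ for which $\Out(A_\Gamma)$ has a subgroup of finite index that is a RAAG. This answers a question of Day and Wade. The answer is a list of five conditions that can be checked on $\Gamma$. We obtain it from a presentation in which each relation involves at most two multipliers, together with retractions onto small subgroups. We also show that, for some graphs, RAAGs of finite index exist but none of them lies in the subgroup generated by transvections and partial conjugations.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_\Gamma$ be the right-angled Artin group (RAAG) of a finite simplicial graph $\Gamma$. Given distinct vertices $u,w$, we write $u\le w$, and say that $w$ \emph{dominates} $u$, if $\lk(u)\subseteq\st(w)$. If moreover $u$ and $w$ are adjacent, there is an automorphism $\tau_{uw}\colon u\mapsto uw$, called a \emph{twist}. If they are not adjacent, then $\{u\}$ is a component of $\Gamma\sm\st(w)$, and there are two \emph{folds} $\lambda_{uw}\colon u\mapsto wu$ and $\rho_{uw}\colon u\mapsto uw$. For a union $K$ of components of $\Gamma\sm\st(w)$, the \emph{partial conjugation} $c^w_K$ sends each $x\in K$ to $wxw^{-1}$. In these formulas the vertices that are not mentioned are fixed.

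It is convenient to treat folds and partial conjugations together. Let $\C_w$ consist of the components of $\Gamma\sm\st(w)$ with at least two vertices, and of two symbols $u^+,u^-$ for each one-vertex component $\{u\}$. A function $\xi\colon\C_w\to\Z$ defines an automorphism $w^\xi$ by
\[
w^\xi(x)=\begin{cases}
w^{\xi(K)}\,x\,w^{-\xi(K)} & \text{if } x\in K\in\C_w,\\
w^{\xi(x^+)}\,x\,w^{-\xi(x^-)} & \text{if } x^{\pm}\in\C_w,\\
x & \text{if } x\in\st(w).
\end{cases}
\]
We denote by $T_w$ the group of their outer classes, and call $w$ the \emph{multiplier}. Let $G\le\Out(A_\Gamma)$ be generated by the groups $T_w$ and the twists. Let $\Sigma$ be the finite group of \emph{signed graph automorphisms}, that is, of automorphisms of $A_\Gamma$ that permute the vertices and their inverses. The subgroup $G$ is normal, and $\Out(A_\Gamma)=G\Sigma$ by Laurence's theorem \cite{Laurence}.

Suppose that $v$ and $w$ are distinct and non-adjacent, and that neither dominates the other. Write $[v]\in\C_w$ and $[w]\in\C_v$ for the \emph{dominant} components, which contain $v$ and $w$ respectively. The elements of $\C_v\cap\C_w$ are called \emph{shared}. Every other element of $\C_v$ lies in $[v]$ and is called \emph{subordinate}, and symmetrically for $\C_w$ \cite[Lemma~2.1]{DayWade}. The \emph{support graph} $\Delta_w$ is the simple graph with vertex set $\C_w$ in which $[v]$ is joined to $K$ whenever $v$ is as above and $K\in\C_v\cap\C_w$. When $\Gamma$ has no domination, this is the support graph of Day and Wade.

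Several results say when automorphism groups of RAAGs are again RAAGs. Koban and Piggott \cite{KobanPiggott} decided this for the pure symmetric automorphism group $\PAut(A_\Gamma)$, extending \cite{CRSV}. Day and Wade proved that its outer version $\POut(A_\Gamma)$ is a RAAG exactly when all their support graphs are forests \cite[Theorem~B]{DayWade}. Wiedmer \cite{Wiedmer} used their theorem to realize every RAAG as a subgroup of finite index in some $\Out(A_\Gamma)$, and virtually abelian examples appear in \cite{BregmanFullarton}. In the other direction, $\Out(F_n)$ is not commensurable with a RAAG for $n\ge4$ \cite{CLM}. More recently, Mart\'inez-P\'erez and Mendon\c{c}a \cite{MPM} found a condition under which $\PAut(A_\Gamma)$ and $\POut(A_\Gamma)$ are iterated extensions of RAAGs.

Day and Wade asked when $\Out(A_\Gamma)$ has a subgroup of finite index that is a RAAG \cite[Question~1.1]{DayWade}. As far as we know this has remained open, even in the absence of transvections. Our goal is to answer it for all graphs. (The trivial group counts as a RAAG.)

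Call a vertex $u$ a \emph{pivot} if $\Gamma\sm\st(u)$ is disconnected and the set $X_u$ of vertices that dominate $u$ and are not adjacent to $u$ is non-empty. Consider the following conditions.
\begin{itemize}
\item[(i)] There are no three distinct vertices with $z\le u\le w$.
\item[(ii)] If $u\le w$ are adjacent, then $\Gamma\sm\st(w)$ meets at most one component of $\Gamma\sm\st(u)$.
\item[(iii)] If $u$ is a pivot, then $\Gamma\sm\st(u)$ has exactly two components $D_u$ and $L_u$, each with at least two vertices, and $\Gamma\sm\st(w)=\{u\}\sqcup L_u$ for all $w\in X_u$.
\item[(iv)] Every support graph $\Delta_w$ is a forest.
\end{itemize}
Assume that they hold. For a pivot $u$, put $t_u=c^u_{L_u}$. Let $\K_u$ consist of all the twists, and of those elements of the groups $T_z$, $z\notin X_u\cup\{u\}$, that commute with $t_u$. The last condition is:
\begin{itemize}
\item[(v)] There are elements $\sigma_u\in\Sigma$, one for each pivot $u$, such that $\sigma_u$ inverts $u$ and every vertex of $X_u$, the outer class of $\sigma_u$ centralizes $\K_u$, and $\sigma_u$ commutes with $\sigma_{u'}$ whenever $t_u$ commutes with $t_{u'}$.
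\end{itemize}
Lemma~\ref{pairs} reads off $\K_u$ from the graph, so (v) is also a finite check.

\begin{teo}\label{teoA}
The group $\Out(A_\Gamma)$ contains a RAAG of finite index if and only if $\Gamma$ satisfies \textup{(i)--(v)}.
\end{teo}

For the subgroup generated by transvections and partial conjugations the answer is simpler.

\begin{teo}\label{teoB}
The group $G$ contains a RAAG of finite index if and only if $\Gamma$ satisfies \textup{(i)}, \textup{(ii)} and \textup{(iv)} and has no pivots.
\end{teo}

The two classes of graphs are different; see Example~\ref{example}. If there is no domination, then $G=\POut(A_\Gamma)$ and only (iv) remains. In that case $\Out(A_\Gamma)$ is virtually a RAAG only when $\POut(A_\Gamma)$ is itself a RAAG.

Part of our argument resembles one in \cite{MPM}. There, subgroups of $\PAut(A_\Gamma)$ are presented by relations attached to pairs of vertices, and a property of the whole group is then obstructed by a retraction onto a small subgroup. We use similar relations, and also retractions, for $G$, starting from Day's presentation \cite{DayPeak}. In the absence of pivots, the resulting RAAG is built as in \cite{DayWade}. Nilpotent subgroups like the ones we use for (i) and (ii) were studied by Day \cite{DaySolvable}.

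The new ingredient concerns pivots. A pivot gives two distinct commuting folds that are conjugate. We show that this forces every RAAG of finite index to contain an element that inverts the pivot (Proposition~\ref{flip}). Conversely, such elements allow us to build a RAAG, by a variant of the usual doubling along a star \cite{BKS}. A similar use of inversions appears in \cite{DJ}.

The property in Theorem~\ref{teoA} is not a commensurability invariant, so the following is left open.

\begin{question*}
For which graphs $\Gamma$ is $\Out(A_\Gamma)$ commensurable with a RAAG?
\end{question*}

\section{Centralizers and conjugacy in RAAGs}

In this section $A$ is any RAAG. A \emph{standard} subgroup $A_Y$ is generated by a set $Y$ of vertices, and a \emph{parabolic} subgroup is a conjugate of a standard one. We write $\lk(Y)$ for the set of vertices adjacent to every vertex of $Y$. A non-trivial cyclically reduced element is \emph{pure} if it is not a proper power and its support is not a join. A \emph{pure family} is a set of pure elements whose supports are pairwise disjoint and pairwise joined. We use the following known facts.

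\begin{itemize}
\item[(F1)] Two elements of $A$ either commute or freely generate a free group \cite{Baudisch}. Hence nilpotent subgroups are abelian, and an element that commutes with $x^n$, $n\neq0$, commutes with $x$.
\item[(F2)] Every element is conjugate to a product $p_1^{n_1}\cdots p_k^{n_k}$, where $\{p_i\}$ is a pure family and all $n_i\neq0$. The conjugacy classes of the factors $p_i^{n_i}$ are unique up to order. The centralizer of the product is $\langle p_1\rangle\times\dots\times\langle p_k\rangle\times A_{\lk(Y)}$, where $Y$ is its support \cite{Servatius}.
\item[(F3)] The centralizer of any subset is the direct product of a finitely generated free abelian group and a parabolic subgroup. In particular, it is a RAAG \cite{DKR}.
\item[(F4)] Parabolic subgroups are closed under roots, and the intersection of two of them is parabolic. A parabolic subgroup contained in $A_Y$ is conjugate inside $A_Y$ to a standard one. The normalizer of $A_Y$ is $A_Y\times A_{\lk(Y)}$, and distinct standard subgroups are not conjugate \cite{AM,DKR}.
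\end{itemize}

\begin{lemma}\label{abelian}
Every abelian subgroup $T\le A$ is conjugate into $\langle p_1\rangle\times\dots\times\langle p_k\rangle$ for some pure family $\{p_i\}$.
\end{lemma}

\begin{proof}
If $T\neq1$, apply (F2) to a non-trivial element of $T$. Then use induction on the number of vertices for the projection of $T$ to $A_{\lk(Y)}$.
\end{proof}

The next lemma says that a periodic chain of commuting elements can be closed up.

\begin{lemma}\label{closing}
Let $X_0,\dots,X_N$ be $r$-tuples of elements of $A$. Suppose that for each $k<N$ the entries of $X_k$ and $X_{k+1}$ all commute, and that $X_N$ is conjugate to $X_0$. Then there are $h_0,\dots,h_{N-1}\in A$ such that
\[
h_{k-1}X_kh_{k-1}^{-1}=h_kX_kh_k^{-1}\quad(0<k<N),\qquad h_{N-1}X_Nh_{N-1}^{-1}=h_0X_0h_0^{-1}.
\]
In particular, if $x_k$ is the first entry of $X_k$, then
\begin{equation}\label{product}
\prod_{k=0}^{N-1}h_k\,(x_k^{-1}x_{k+1})\,h_k^{-1}=1.
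\end{equation}
\end{lemma}

\begin{proof}
Choose a pure representative $p^*$ in the conjugacy class of each pure element $p$, with $(p^{-1})^*=(p^*)^{-1}$. This is possible because RAAGs are bi-orderable, so that $p$ is not conjugate to $p^{-1}$. Conjugate cyclically reduced elements have the same support. Retracting onto that support, we see that $p$ and $p^*$ are conjugate inside the standard subgroup it generates.

If $x$ is conjugate to $\prod p_i^{n_i}$ as in (F2), put $x^*=\prod(p_i^*)^{n_i}$. This depends only on the conjugacy class of $x$. The members of a pure family have joined supports, so they can be conjugated to their representatives by a single element. By Lemma~\ref{abelian}, any set of commuting elements $x$ is therefore simultaneously conjugate to the set of the $x^*$. Let $h_k$ do this for the entries of $X_k$ and $X_{k+1}$. The product \eqref{product} then telescopes.
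\end{proof}

\section{Obstructions coming from domination}

From now on we write $O=\Out(A_\Gamma)$. Automorphisms are composed as functions, and we do not distinguish them from their outer classes. Whenever $O$ is assumed to contain a RAAG $A$ of finite index, we fix $N\ge1$ such that $g^N\in A\cap G$ for all $g\in O$.

Let $H$ be the abelianization of $A_\Gamma$, and let $\bar g$ be the action of $g\in O$ on $H$. For a vertex $u$, let $u^*\colon H\to\Z$ be the corresponding coordinate. If $u\le w$, the transvection $u\mapsto uw$ acts on $H$ as $E_{uw}=1+w\otimes u^*$. We say that $g$ has \emph{sign} $\epsilon=\pm1$ at $(u,w)$ if
\[
\bar g w=\epsilon w\qquad\text{and}\qquad u^*\bar g=\epsilon u^*.
\]
If $\bar g$ commutes with a non-trivial power of $E_{uw}$, then $g$ has a sign at $(u,w)$.

The group $\gamma_2(A_\Gamma)/\gamma_3(A_\Gamma)$ is free abelian on the commutators of non-adjacent pairs of vertices. The Johnson homomorphism $J$ sends an outer automorphism $\alpha$ with $\bar\alpha=1$ to the map $x\mapsto\alpha(x)x^{-1}$. Its target is $\Hom(H,\gamma_2/\gamma_3)$ modulo the maps $x\mapsto[h,x]$, $h\in H$, and it is $O$-equivariant; see \cite{Wade}.

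\begin{lemma}\label{johnson}
Let $w$ be a vertex.
\begin{enumerate}
\item The automorphism $w^\xi$ is inner if and only if $\xi$ is constant.
\item Let $u\le w$ be non-adjacent, and let $K\neq\{u\}$ be a component of $\Gamma\sm\st(w)$. Suppose that $g_k\in O$ has sign $\epsilon_k$ at $(u,w)$, and that $\sum n_k\,g_k\cdot J(c^w_K)=0$ for some integers $n_k$. Then $\sum n_k\epsilon_k=0$. In particular, an element of sign $-1$ commutes with no non-trivial power of $c^w_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_w$ be the quotient of $H$ by the span of $\st(w)$, which is the kernel of $x\mapsto[w,x]$. For an endomorphism $P$ of $H_w$, let $J_w(P)$ be the class of $x\mapsto[w,Px]$.

We claim that $J_w(P)=0$ only if $P$ is a scalar. Suppose that $[w,Px]=[h,x]$ for all $x$. Taking $x=w$ gives $h=cw+h'$ with $h'$ in the span of $\lk(w)$. No basic commutator occurring in $[h',x]$ involves $w$. Hence $[h',x]=0$ and $P=c$.

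If $w^\xi$ is inner, then its action on $H$ shows that $\xi(x^+)=\xi(x^-)$ whenever $x^\pm\in\C_w$. So $J(w^\xi)=J_w(P)$, where $P$ is diagonal with entries given by $\xi$. The claim gives (1).

For (2), we have $J(c^w_K)=J_w(P)$, where $P$ is the projection onto the span of $K$. Also $g_k\cdot J_w(P)=\epsilon_kJ_w(\bar g_kP\bar g_k^{-1})$. Thus $\sum n_k\epsilon_k\,\bar g_kP\bar g_k^{-1}$ is a scalar. Since $u^*P=0$ and $u^*\bar g_k=\pm u^*$, this scalar is $0$. Taking traces gives $|K|\sum n_k\epsilon_k=0$.
\end{proof}

\begin{prop}\label{iandii}
If $O$ contains a RAAG $A$ of finite index, then \textup{(i)} and \textup{(ii)} hold.
\end{prop}

\begin{proof}
Suppose that $z\le u\le w$ are distinct. Assume first that $u$ and $w$ are adjacent. The commutator of $\tau_{uw}$ and $z\mapsto zu$ is the transvection $z\mapsto zw$. It has infinite order and commutes with both. So the $N$-th powers of these two automorphisms generate a non-abelian nilpotent subgroup of $A$, against (F1).

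Assume now that $u$ and $w$ are not adjacent. As $\lk(z)\subseteq\st(u)$, the vertex $z$ is not adjacent to $w$. As $\lk(u)\subseteq\lk(w)$, it is not adjacent to $u$ either. Put $t=\lambda_{zu}$. Then
\[
t^{-1}\lambda_{uw}t=\lambda_{uw}\lambda_{zw},
\]
and this commutes with $\lambda_{uw}$. Moreover $\rho_{zw}$ commutes with $t$ and with $\lambda_{uw}$. Apply Lemma~\ref{closing} to the elements $x_k=t^{-k}\lambda_{uw}^Nt^k$ of the RAAG $Z_A(\rho_{zw}^N)$, which contains $t^N$. Each $x_k^{-1}x_{k+1}$ acts on $H$ as $E_{zw}^N$, and each $\bar h_k$ commutes with this matrix. So \eqref{product} gives $E_{zw}^{N^2}=1$, a contradiction. This proves (i).

Let $u\le w$ be adjacent, and let $K$ be a component of $\Gamma\sm\st(u)$. The set $K'=K\sm\st(w)$ is a union of components of $\Gamma\sm\st(w)$, and
\begin{equation}\label{twistcomm}
\tau_{uw}\,c^u_K\,\tau_{uw}^{-1}=c^u_K\,c^w_{K'}.
\end{equation}
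The automorphism $c^w_{K'}$ commutes with $\tau_{uw}$ and $c^u_K$. If $\Gamma\sm\st(w)$ meets both $K$ and another component, then $c^w_{K'}$ has infinite order by Lemma~\ref{johnson}(1). This contradicts (F1) again.
\end{proof}

Let $u\le w$ be non-adjacent, and let $L$ be a component of $\Gamma\sm\st(u)$ that does not contain $w$. The neighbours of $L$ lie in $\lk(u)\subseteq\lk(w)$, so $L$ is also a component of $\Gamma\sm\st(w)$. With $t=c^u_L$, a direct computation gives
\begin{equation}\label{conj}
t^{-1}\lambda_{uw}\,t=\lambda_{uw}\,c^w_L=c^w_L\,\lambda_{uw}.
\end{equation}

\begin{prop}\label{flip}
Suppose that $O$ contains a RAAG $A$ of finite index. Let $u$ be a pivot, $L$ a component of $\Gamma\sm\st(u)$, and $X\subseteq X_u\sm L$ a non-empty clique. Let $M$ be generated by $t=c^u_L$ and the $\lambda_{uw}$, $w\in X$. Then $Z_A(Z_A(M\cap A))$ contains an element of sign $-1$ at $(u,w)$ for all $w\in X$.
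\end{prop}

\begin{proof}
The group $A'=Z_A(Z_A(M\cap A))$ is a RAAG by (F3), and it contains $M\cap A$. Let $X_k$ be the tuple $(t^{-k}\lambda_{uw}^Nt^k)_{w\in X}$. Since $X$ is a clique, \eqref{conj} shows that the entries of $X_k$ and $X_{k+1}$ commute. So Lemma~\ref{closing} applies in $A'$. Put $g_k=h_0^{-1}h_k$.

Since $\bar t=1$, all the tuples $X_k$ act on $H$ in the same way. Hence $\bar g_k$ commutes with $E_{uw}^N$ for every $w\in X$. So $g_k$ has a sign $\epsilon_k$ at $(u,w)$. This sign is determined by $u^*\bar g_k$, so it does not depend on $w$.

Let $w$ correspond to the first entry. By \eqref{conj}, $x_k^{-1}x_{k+1}=t^{-k}(c^w_L)^Nt^k$. Conjugating \eqref{product} by $h_0^{-1}$ and applying $J$, we get $\sum_k N\,g_k\cdot J(c^w_L)=0$. By Lemma~\ref{johnson}(2), some $\epsilon_k$ equals $-1$.
\end{proof}

\begin{corollary}\label{dagger}
If $O$ contains a RAAG of finite index, then the following holds.
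\begin{itemize}
\item[($\dagger$)] For every pivot $u$, the graph $\Gamma\sm\st(u)$ has exactly two components. If $w\in X_u$ and $L$ is the component that does not contain $w$, then $\Gamma\sm\st(w)=\{u\}\sqcup L$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $w\in X_u$, and let $L$ be any component of $\Gamma\sm\st(u)$ that does not contain $w$. Suppose that $\Gamma\sm\st(w)$ has a component $K$ other than $\{u\}$ and $L$. Then $c^w_K$ commutes with $c^u_L$ and with $\lambda_{uw}$. By Proposition~\ref{flip}, an element of sign $-1$ at $(u,w)$ commutes with $(c^w_K)^N$. This contradicts Lemma~\ref{johnson}(2). So $\Gamma\sm\st(w)=\{u\}\sqcup L$, and in particular $L$ is unique.
\end{proof}

Notice that under ($\dagger$) the vertex $w$ is adjacent to every other vertex of its own component of $\Gamma\sm\st(u)$. So the vertices of $X_u$ in one component form a clique. If (i) holds too, then $L$ has at least two vertices, because $L=\{z\}$ would give $z\le u\le w$.

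\section{A presentation with two multipliers in each relation}

Throughout this section we assume (i), (ii) and ($\dagger$).

\begin{lemma}\label{twists}
A twist $\tau_{uw}$ commutes with every $T_v$, and with every twist except possibly $\tau_{wu}$.
\end{lemma}

\begin{proof}
By (i), the group $T_u$ is generated by partial conjugations. These commute with $\tau_{uw}$ by \eqref{twistcomm} and (ii).

Let $v\neq u$. If $v\in\lk(u)$, then $v\in\st(w)$. So $v^\xi$ fixes $u$ and $w$, while $\tau_{uw}$ fixes $v$, and the two commute. If $v\notin\st(u)$, then either $w\in\lk(v)$, or $u$ and $w$ lie in the same component of $\Gamma\sm\st(v)$. In both cases the two composites agree on $u$, and they clearly agree on the other vertices.

Finally, $\tau_{zv}$ commutes with $\tau_{uw}$ unless $z=w$ or $v=u$. By (i), either equality forces $(z,v)=(w,u)$.
\end{proof}

For $K\in\C_v$ we write $v_K$ for $v^\xi$, where $\xi$ is the indicator function of $K$.

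\begin{lemma}\label{pairs}
Let $v$ and $w$ be distinct vertices.
\begin{enumerate}
\item If they are adjacent, then $\langle T_v,T_w\rangle=T_v\times T_w$.
\item Suppose that they are not adjacent and that neither dominates the other. Then $\langle T_v,T_w\rangle$ is the direct product of the free groups $\langle v_K,w_K\rangle\cong F_2$, for $K$ shared, and of the infinite cyclic groups $\langle v_K\rangle$ or $\langle w_K\rangle$, for $K$ subordinate.
\item Suppose that $v$ is a pivot, that $w\in X_v$, and that both components of $\Gamma\sm\st(v)$ have at least two vertices. Let $L$ be the one that does not contain $w$. With $t=c^v_L$, $\lambda=\lambda_{vw}$ and $\rho=\rho_{vw}$, we have $T_v=\langle t\rangle$, $T_w=\langle\lambda,\rho\rangle$ and
\[
\langle T_v,T_w\rangle=\langle\, t,\lambda,\rho\mid[\lambda,\rho]=1,\ t^{-1}\lambda t=\rho\,\rangle.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
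(1) The two groups commute. Suppose that $v^\xi=w^\eta$ in $O$. The action on $H$ shows that both are products of partial conjugations. Applying $J$, we find $h\in H$ with $\xi(x)[v,x]-\eta(x)[w,x]=[h,x]$ for every vertex $x$. For $x\notin\st(v)$, the coefficient of $[v,x]$ gives $\xi(x)=v^*(h)$. So $\xi$ is constant.

(2) Modulo inner automorphisms we may omit the two dominant components. The remaining generators $v_K$ and $w_K$ fix $v$ and $w$, and those with different $K$ commute. So the direct product in the statement maps onto $\langle T_v,T_w\rangle$. Suppose that an element of it acts as conjugation by $h$. Then $h$ centralizes $v$ and $w$, so it lies in the standard subgroup on $\lk(v)\cap\lk(w)$. Let $x$ be a vertex of a shared or subordinate component. The retraction onto the free group $\langle v,w,x\rangle$ kills $h$. It follows that the coordinates of our element that act on $x$ are trivial.

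(3) By ($\dagger$) we have $c^w_L=\lambda^{-1}\rho$ in $O$, so the relations hold by \eqref{conj}. They present the group $F(t,c)\rtimes\langle\lambda\rangle$, where $c=\lambda^{-1}\rho$. The elements $t$ and $c^w_L$ generate a free group of rank $2$ in $O$, by the argument for (2). They act trivially on $H$, whereas $\bar\lambda$ has infinite order. So there are no further relations.
\end{proof}

Two configurations will be excluded because they give direct factors of $G$. We need the following observation.

\begin{lemma}\label{factor}
Suppose that $O$ contains a RAAG $A$ of finite index, and that $G=B\times G'$, where no non-trivial element of $B$ centralizes a subgroup of finite index of $B$. Put $A'=Z_A(G'\cap A)$. Then $A'/Z(A')$ is a RAAG with trivial center, and $B\cap A$ embeds in it with finite index.
\end{lemma}

\begin{proof}
By (F3), $A'$ is a RAAG, so $A'/Z(A')$ is a RAAG with trivial center. The subgroup $(B\cap A)\times(A'\cap G')$ has finite index in $A'$. Its second factor is central in $A'$, and its first factor meets $Z(A')$ trivially.
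\end{proof}

\begin{prop}\label{autF2}
If $O$ contains a RAAG of finite index, then the following holds.
\begin{itemize}
\item[($\ddagger$)] For every pivot $u$, both components of $\Gamma\sm\st(u)$ have at least two vertices.
\end{itemize}
\end{prop}

\begin{proof}
Otherwise $\Gamma\sm\st(u)=\{w\}\sqcup L$ and $\Gamma\sm\st(w)=\{u\}\sqcup L$, with $u\le w\le u$. The group $B=\langle T_u,T_w\rangle$ is generated by the four Nielsen transvections of $F(u,w)$. An inner automorphism that fixes $L$ is conjugation by an element supported on $L\cup\lk(u)$. Retracting onto $F(u,w)$, we deduce that $B\cong\Aut^+(F_2)$.

By (i), neither $u$ nor $w$ takes part in any other domination. So a vertex $v\in L$ shares no component with $u$ or with $w$. By Lemmas~\ref{twists} and \ref{pairs}, all the other generators of $G$ commute with $B$. As $B$ has trivial center, it is a direct factor of $G$. By Lemma~\ref{factor}, it is commensurable with a RAAG.

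Now $\Aut^+(F_2)$ is the braid group $B_4$ modulo its center \cite{DFG}, so $B_4$ is commensurable with $B\times\Z$, and hence with a RAAG. But no subgroup of finite index of $B_4$ acts geometrically on a CAT(0) cube complex \cite{HJP}.
\end{proof}

For the rest of the section we also assume ($\ddagger$). Let $\hat T_w$ be generated by $T_w$ and the twists $\tau_{uw}$. Call a vertex $v$ \emph{exceptional} if $v\le w\le v$ for some $w$. By (i), neither $v$ nor $w$ takes part in any other domination. If they are adjacent, then $T_v=T_w=1$ by (i) and (ii). If they are not, then $v$ is not a pivot by ($\ddagger$), so every other vertex is adjacent to both. In either case $\langle\hat T_v,\hat T_w\rangle$ is a copy of $\SL_2(\Z)$ that acts faithfully on $H$ and commutes with every other $\hat T_z$.

Let $S$ be the product of these copies of $\SL_2(\Z)$, and let $V_1$ be the set of non-exceptional vertices. Put
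\[
G_1=\langle\hat T_z\mid z\in V_1\rangle,\qquad G_0=\langle T_z\mid z\in V_1\rangle,
\]
and let $W$ be generated by the twists with multiplier in $V_1$. By (i), $G_1$ acts on $H$ through the free abelian group on the matrices $E_{uw}$ with $u\le w$ in $V_1$. Comparing the actions on $H$, we see that $W$ is free abelian on these twists, and that
\[
G=S\times G_1,\qquad G_1=W\times G_0.
\]

We use the following part of Day's presentation. It is read off from his relations (R1)--(R10).

\begin{theorem}[{\cite[Theorem~2.7]{DayPeak}}]\label{day}
The group $\Aut(A_\Gamma)$ has a presentation whose generators are the elements of $\Sigma$ and the Whitehead automorphisms of type \textup{(2)}. Each of the latter has a multiplier $w^{\pm1}$, and the outer classes of those with multiplier $w^{\pm1}$ generate $\hat T_w$. Each defining relation is of one of the following kinds:
\begin{enumerate}
\item a relation among generators of type \textup{(2)} whose multipliers involve at most two vertices;
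\item a relation of $\Sigma$, or one that gives the conjugate of a generator of type \textup{(2)} by an element of $\Sigma$;
\item for $v\le w\le v$, a relation that expresses a signed transposition of $v$ and $w$ as a word in generators of type \textup{(2)} with multipliers $v^{\pm1}$ and $w^{\pm1}$.
\end{enumerate}
\end{theorem}

\begin{prop}\label{presentation}
The group $G_0$ is generated by the groups $T_z$, $z\in V_1$, subject only to the relations that hold in the subgroups $\langle T_v,T_w\rangle$.
\end{prop}

\begin{proof}
Let $\tilde G_0$ be the group so presented, and put $\tilde G_1=W\times\tilde G_0$. The group $\Sigma$ acts on $\tilde G_1$; let $\bar\Sigma$ be its image in $\Aut(\tilde G_1)$. We map Day's generators to $\tilde G_1\rtimes\bar\Sigma$ as follows. Those with multiplier in $V_1$ go to the corresponding elements of $\hat T_z$. Those with an exceptional multiplier go to $1$. The elements of $\Sigma$ go to their images in $\bar\Sigma$.

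Relations of the first kind are respected because $G=S\times W\times G_0$. Those of the second kind are respected by construction. The signed transposition in a relation of the third kind lies in $S$, so it acts trivially on $\tilde G_1$, and the relation is respected too. Inner automorphisms are killed. We obtain a homomorphism $O\to\tilde G_1\rtimes\bar\Sigma$, whose restriction to $G_0$ is inverse to the natural map $\tilde G_0\to G_0$.
\end{proof}

Lemma~\ref{pairs} describes all the subgroups $\langle T_v,T_w\rangle$ that matter here. Indeed, if $v\le w$ are non-adjacent vertices of $V_1$ and $v$ is not a pivot, then $T_v=1$.

\section{Pivots and cycles in the support graphs}

In this section $A$ is a RAAG of finite index in $O$. Then (i), (ii), ($\dagger$) and ($\ddagger$) hold, so Proposition~\ref{presentation} is available. We prove (iii), (iv) and (v).

\begin{prop}\label{oneside}
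Condition \textup{(iii)} holds.
\end{prop}

\begin{proof}
We must show that $X_u$ lies in one component of $\Gamma\sm\st(u)$. Suppose instead that $X=X_u\cap D$ and $Y=X_u\cap L$ are both non-empty, where $D$ and $L$ are the two components. Let $B$ be generated by the groups $T_z$ with $z\in\{u\}\cup X\cup Y$.

\medskip
\noindent\textbf{Step 1: the group $B$.}
Let $v$ be any other vertex. By (i) and ($\dagger$), $v$ does not form a non-adjacent dominating pair with any such $z$. It does not share a component with $z$ either. For $z=u$ this is because every vertex of $\lk(u)$ has neighbours in both $D$ and $L$, so that sharing $D$ or $L$ would give $u\le v$. For $z\in X\cup Y$ it is because the only candidates are $u^\pm$. So $B$ is a direct factor of $G$, by Proposition~\ref{presentation}.

Write $\lambda(X)$ for the free abelian group on the $\lambda_{uw}$, $w\in X$, and use similar notation for $\rho$ and for $Y$. Put $F_\lambda=\lambda(X)*\lambda(Y)$ and $F_\rho=\rho(X)*\rho(Y)$. Since $c^u_D=(c^u_L)^{-1}$ in $O$, Proposition~\ref{presentation} shows that $B$ is the HNN extension of $F_\lambda\times F_\rho$ with stable letter $c^u_L$ and associated subgroups
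\[
E=\lambda(X)\times\rho(Y),\qquad E'=\lambda(Y)\times\rho(X).
\]
Let $\mathcal T$ be the Bass--Serre tree. Let $o$ be its base vertex, and let $e,e'$ be the edges at $o$ with stabilizers $E,E'$.

Free factors are malnormal. Hence a subgroup of finite index of a vertex stabilizer fixes no other vertex, and a subgroup of finite index of an edge stabilizer fixes no other edge. Also, no subgroup of finite index of $F_\lambda$, of $F_\rho$ or of $\lambda(Y)\times\rho(Y)$ fixes an edge. It follows that the centralizers in $B$ of subgroups of finite index of $F_\lambda$, $F_\rho$ and $E$ are $F_\rho$, $F_\lambda$ and $E$ respectively. In particular Lemma~\ref{factor} applies. Let $A_1=A'/Z(A')$ be the RAAG that it provides.

\medskip
\noindent\textbf{Step 2: $A_1$ acts on $\mathcal T$.}
A conjugate of $B$ in $O$ is either $B$ or the analogous factor for another pivot, and the latter lies in $G'$. As $A'$ centralizes $G'\cap A$, it normalizes $B$. An element of $\Sigma$ that normalizes $B$ preserves $F_\lambda\times F_\rho$ and the pair $\{E,E'\}$. So $A'$ permutes the vertex stabilizers and the edge stabilizers of $B$, and therefore acts on $\mathcal T$. Its center acts trivially, because it centralizes $B\cap A$.

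\medskip
\noindent\textbf{Step 3: stabilizers are parabolic.}
Let $P$ and $P'$ be the centralizers in $A_1$ of $F_\rho\cap A$ and $F_\lambda\cap A$. They are commensurable with $F_\lambda$ and $F_\rho$, so by (F3) they are parabolic with trivial center. By (F1), $P'$ is the centralizer of $P$. Hence $R_o=P\times P'$ is parabolic, and it fixes $o$.

In the same way, each vertex $x$ of $\mathcal T$ has a parabolic subgroup $R_x$ that is commensurable with its stabilizer in $B$. It is unique, because parabolic subgroups are closed under roots. For an edge $f$ with endpoints $x$ and $y$, the parabolic subgroup $R_f=R_x\cap R_y$ is commensurable with the stabilizer of $f$. It is abelian, so by (F4) its normalizer is its centralizer. This centralizer is parabolic and commensurable with $R_f$, so it equals $R_f$.

\medskip
\noindent\textbf{Step 4: the contradiction.}
Call a vertex or an edge of $\mathcal T$ \emph{standard} if its parabolic subgroup is standard. There is at least one standard vertex, and there are only finitely many.

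Let $f$ be a standard edge with an endpoint $x$. By (F4), some $g\in A_1$ conjugates both $R_x$ and $R_f$ to standard subgroups. Then $g$ normalizes $R_f$, so $g\in R_f\le R_x$. Hence $x$ is standard.

The edges $e$ and $e'$ are in different $R_o$-orbits. Indeed, suppose that $pp'e=e'$ with $p\in P$ and $p'\in P'$. Then $p\lambda(X)p^{-1}$ is commensurable with $\lambda(Y)$. So $pe$ is fixed by a subgroup of finite index of $\lambda(Y)\times\rho(Y)$, which is impossible. The same argument applies at every vertex. If $x$ is standard, then by (F4) each $R_x$-orbit of edges at $x$ contains a standard edge. So there are at least two standard edges at $x$.

Thus the standard vertices and edges form a non-empty finite subgraph of $\mathcal T$ in which every vertex has valence at least $2$. This is absurd.
\end{proof}

For an oriented edge $e=(K,K')$ of $\Delta_w$, define $\chi_e\colon T_w\to\Z$ by
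\[
\chi_e(w^\xi)=\xi(K')-\xi(K).
\]
We record two consequences of (iii). If $u$ is a pivot and $w\in X_u$, then $\Delta_w$ has no edges. This is because a vertex of $L_u$ that shared $u^\pm$ with $w$ would dominate $u$. The graph $\Delta_u$ has only two vertices, so it has at most one edge.

\begin{prop}\label{forest}
Condition \textup{(iv)} holds.
\end{prop}

\begin{proof}
Let $e=([v],K)$ be an edge of $\Delta_w$, where $K$ is shared by $v$ and $w$, and let $f=([w],K)$ be the corresponding edge of $\Delta_v$. Define
\[
\theta_e\colon G\longrightarrow F(v,w)
\]
by sending $\alpha\in T_w$ to $w^{\chi_e(\alpha)}$, sending $\beta\in T_v$ to $v^{\chi_f(\beta)}$, and killing $S$, $W$ and all the other $T_z$. By Proposition~\ref{presentation} and Lemma~\ref{pairs}, this is a homomorphism. It is a retraction onto $\langle v_K,w_K\rangle$. The exponent sum of $w$ in $\theta_e$ extends $\chi_e$ to a character of $G$ that vanishes on $S$, $W$ and all $T_z$ with $z\neq w$. We keep the name $\chi_e$ for it. By Lemma~\ref{pairs}(2), $v_K$ commutes with $T_w\cap\ker\chi_e$.

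Suppose that $e_1,\dots,e_m$ is an oriented cycle in $\Delta_w$, and write $\chi_i=\chi_{e_i}$. Then $\sum\chi_i=0$ on $G$. Put $T=T_w\cap A$. By Lemma~\ref{abelian}, $T\le\langle p_1\rangle\times\dots\times\langle p_k\rangle$, where $\{p_j\}$ is conjugate to a pure family. Let $\pi_j\colon T\to\Z$ be the coordinates. As $\chi_1$ does not vanish on $T$, there is an index $j$ with $\pi_j\neq0$ and $\chi_1(p_j^N)\neq0$. Since $\sum\chi_i=0$, we also have $\chi_i(p_j^N)\neq0$ for some $i\neq1$.

Let $e$ be $e_1$ or $e_i$, with $v$ and $K$ as above. We claim that $\pi_j$ vanishes on $T\cap\ker\chi_e$. Otherwise there is $\alpha\in T$ that commutes with $v_K$ and has $\pi_j(\alpha)\neq0$. By (F2), $v_K^N$ then commutes with $p_j$. So $\theta_e(p_j^N)$ commutes with $v^N$ in $F(v,w)$, and is therefore a power of $v$. This contradicts $\chi_e(p_j^N)\neq0$.

The characters $\chi_1$ and $\chi_i$ are linearly independent on $T$, because they come from different edges of a simple graph. So their kernels generate a subgroup of finite index of $T$. Hence $\pi_j=0$, a contradiction.
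\end{proof}

For a pivot $u$, let $M_u$ be generated by $t_u$ and the groups $T_w$, $w\in X_u$. By Lemmas~\ref{twists} and \ref{pairs}, the set $\K_u$ centralizes $M_u$. Also, for distinct pivots, $M_u$ and $M_{u'}$ commute as soon as $t_u$ and $t_{u'}$ do.

\begin{prop}\label{signs}
Condition \textup{(v)} holds.
\end{prop}

\begin{proof}
For each pivot $u$, let $g_u\in Z_A(Z_A(M_u\cap A))$ be given by Proposition~\ref{flip}, with $X=X_u$. It commutes with $k^N$ for all $k\in\K_u$. Suppose that $u'\neq u$ and that $t_u$ commutes with $t_{u'}$. Then the centralizer $Z_A(M_u\cap A)$ contains $M_{u'}\cap A$, so it contains the double centralizer of $M_{u'}\cap A$. Hence $g_u$ commutes with $g_{u'}$.

The element $g_u$ centralizes a subgroup of each factor of $S$ that is Zariski dense in $\SL_2$. So it acts as $\pm1$ on the span of each exceptional pair. It follows that $g_u\in G\sigma_u$ for some $\sigma_u\in\Sigma$ that fixes all exceptional vertices. The group $G$ acts unipotently on the span of $V_1$, so the only element of $\Sigma$ that lies in $G$ and fixes all exceptional vertices is the identity. Hence $\sigma_u$ and $\sigma_{u'}$ commute whenever $g_u$ and $g_{u'}$ do.

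For every pivot $v$ and every $w\in X_v$, all elements of $G$ have sign $+1$ at $(v,w)$. So $\sigma_u$ inverts $u$ and all of $X_u$.

It remains to see that $\sigma_u$ centralizes $\K_u$. It centralizes $S$. Let $k\in\K_u\cap G_1$. Then $\sigma_uk^N\sigma_u^{-1}$ is conjugate to $k^N$ in $G$. By Proposition~\ref{presentation} and Lemma~\ref{pairs}, the abelianization of $G_1$ is the torsion-free group obtained from $W\oplus\bigoplus_{z\in V_1}T_z$ by identifying $\lambda_{vw}$ with $\rho_{vw}$, for all pivots $v$ and all $w\in X_v$. Since $\sigma_u$ preserves $W$ and permutes the $T_z$, we get $\sigma_uk\sigma_u^{-1}=k$, unless $k\in T_w$ with $w\in X_v$ for a pivot $v\neq u$.

In that case, the same argument shows that $\sigma_u$ conjugates $\lambda_{vw}$ to $\lambda_{vw}$ or $\rho_{vw}$. So $\sigma_u$ has a sign at $(v,w)$, and $g_u$ has the same sign. As $g_u$ commutes with $(c^w_{L_v})^N$, this sign is $+1$ by Lemma~\ref{johnson}(2). Thus $\sigma_u$ fixes $v$ and $w$, and it centralizes $T_w=\langle\lambda_{vw},\rho_{vw}\rangle$.
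\end{proof}

\section{A RAAG of finite index}

We now assume that $\Gamma$ satisfies (i)--(v). Condition (iii) implies ($\dagger$) and ($\ddagger$), so Proposition~\ref{presentation} applies.

Call $z\in V_1$ \emph{ordinary} if it is not a pivot and lies in no $X_u$. Orient the edges of the support graphs. Let $z$ be ordinary. Since $\Delta_z$ is a forest, the characters $\chi_e$ map $T_z$ onto the free abelian group on the edges of $\Delta_z$. Let $Z_z$ be the kernel, and choose elements $p_e\in T_z$ dual to the $\chi_e$. Let $Z$ be the direct product of $W$ and all the $Z_z$. If $u$ is a pivot and $\Delta_u$ has an edge $e$, we write $p_e=t_u$. We say that $p_e$ and $p_f$ are \emph{linked} if $e=\{[v],K\}\subseteq\C_w$ and $f=\{[w],K\}\subseteq\C_v$, for some $K$ shared by $v$ and $w$.

\begin{lemma}\label{explicit}
The group $G_1$ is generated by a basis of $Z$, the elements $p_e$, and the elements $t_u$, $\lambda_{uw}$ and $\rho_{uw}$, where $u$ is a pivot and $w\in X_u$. The defining relations say that $t_u^{-1}\lambda_{uw}t_u=\rho_{uw}$, and that any two generators commute, except for linked pairs and for the pairs $\{t_u,\lambda_{uw}\}$ and $\{t_u,\rho_{uw}\}$.
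\end{lemma}

\begin{proof}
By Proposition~\ref{presentation}, it suffices to check that this presentation restricts to the correct one on each $\langle T_v,T_w\rangle$. In cases (1) and (3) of Lemma~\ref{pairs} this is clear. In case (2), the generator $p_e\in T_w$ with $e=\{[v],K\}$ and $K$ shared is $w_K^{\pm1}$ times a product of subordinate generators. The remaining basis elements of $T_w$ form a basis of the subgroup spanned by the subordinate generators. The same holds for $T_v$, so Lemma~\ref{pairs}(2) gives the claim.
\end{proof}

If there are no pivots, then $G_1$ is a RAAG. In general we proceed in three steps.

\medskip
\noindent\textbf{Step 1: a graph product.}
By Lemma~\ref{explicit}, each pivot $u$ gives an involution $\phi_u$ of $G_1$ that inverts $t_u$, swaps $\lambda_{uw}$ with $\rho_{uw}$ for all $w\in X_u$, and fixes the other generators. These involutions generate an elementary abelian group $\Phi$. In $G_1\rtimes\Phi$ put
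\[
s_u=t_u\phi_u,\qquad s_u'=\phi_ut_u.
\]
These are involutions, and they are swapped by $\phi_u$. The relation $t_u^{-1}\lambda_{uw}t_u=\rho_{uw}$ says that $s_u$ commutes with $\lambda_{uw}$, or equivalently that $s'_u$ commutes with $\rho_{uw}$.

Substituting $t_u=s_u\phi_u$ in the presentation, we get $G_1\rtimes\Phi=\mathcal P\rtimes\Phi$, where $\mathcal P$ is the following graph product of cyclic groups. Its vertices are the generators in Lemma~\ref{explicit}, with each $t_u$ replaced by two non-adjacent vertices $s_u$ and $s_u'$ of order $2$. Both inherit the commutation relations of $t_u$. In addition, $s_u$ is adjacent to the $\lambda_{uw}$ and $s'_u$ is adjacent to the $\rho_{uw}$.

\medskip
\noindent\textbf{Step 2: removing the torsion.}
For each pivot $u$ fix $w\in X_u$, and write $\lambda_u=\lambda_{uw}$ and $\rho_u=\rho_{uw}$. The vertex $\rho_u$ is adjacent to every other vertex except $s_u$. So
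\[
\mathcal P=(\mathcal P_0\times\langle\rho_u\rangle)*_C(C\times\langle s_u\rangle),
\]
where $\mathcal P_0$ is generated by the remaining vertices and $C\le\mathcal P_0$ by the neighbours of $s_u$. Consider the kernel of the map $\mathcal P\to\Z/2$ that is non-trivial exactly on the vertices $s_u$ and $\rho_u$. By Bass--Serre theory it is the HNN extension of $\mathcal P_0\times\langle\rho_u^2\rangle$ with stable letter $y_u=s_u\rho_u$, which centralizes $C$. This is the graph product on the same graph, with $\rho_u^2$ in place of $\rho_u$ and with the infinite cyclic group $\langle y_u\rangle$ in place of $\langle s_u\rangle$.

We do the same with $s'_u$ and $\lambda_u$, putting $y'_u=s'_u\lambda_u$, and then with all the other pivots. We arrive at a RAAG $R$ of finite index in $G_1\rtimes\Phi$. It has $Z$ as a standard central factor, and $y_u,y'_u\in G_1\phi_u$.

\medskip
\noindent\textbf{Step 3: replacing $\phi_u$ by $\sigma_u$.}
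The element $\sigma_u$ acts on $M_u$ as $\phi_u$ does. Let $v\neq u$ be another pivot and let $w\in X_v$. Since $\sigma_u$ commutes with $\lambda_{vw}\in\K_u$, it has a sign at $(v,w)$. This sign is $+1$, as $\lambda_{vw}\neq\rho_{vw}$. So $\sigma_u$ fixes $v$ and $X_v$, and it centralizes $M_v$. Moreover, $\sigma_u$ centralizes $Z$, and it permutes the groups $T_z$ for $z$ ordinary. It permutes their generators $p_e$ up to inversion and modulo $Z$.

It follows that the action of $\Sigma'=\langle\sigma_u\mid u\text{ a pivot}\rangle$ on $G_1$ commutes with that of $\Phi$. So we may form
\[
\hat G=G_1\rtimes(\Phi\times\Sigma').
\]
Put $\kappa_u=\phi_u\sigma_u\in\Phi\times\Sigma'$, and let $Q$ be the finite group generated by the $\kappa_u$. Then $Q$ normalizes $R$, centralizes $Z$, and permutes the standard generators of $R/Z$ up to inversion. It fixes all the $y_v$ and $y'_v$. By (v), $\kappa_u$ fixes every generator adjacent to $y_u$ or $y'_u$, and it commutes with $\kappa_v$ whenever $y_u$ is adjacent to $y_v$. Hence there is a homomorphism
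\[
j\colon R\longrightarrow R\rtimes Q\le\hat G,\qquad j(y_u)=y_u\kappa_u,\quad j(y'_u)=y'_u\kappa_u,
\]
that is the identity on the other standard generators. Its image lies in $G_1\rtimes\Sigma'$.

\begin{lemma}\label{twisting}
The homomorphism $j$ is injective, and its image has finite index in $\hat G$.
\end{lemma}

\begin{proof}
As $j$ is the identity on $Z$, we may work modulo $Z$. Let $\mathcal X$ be the Cayley $2$-complex of the standard presentation of $R/Z$. The group $(R/Z)\rtimes Q$ acts on $\mathcal X$, with $Q$ fixing the base vertex.

For a standard generator $x$, write $j(x)=x\kappa$ with $\kappa\in Q$. Then $\kappa$ fixes $x$ and all the generators adjacent to $x$. So there is a $j$-equivariant combinatorial map $\mathcal X\to\mathcal X$ that is the identity on all edges and squares at the base vertex. By equivariance it is an isomorphism on every vertex link, so it is a covering. Since $\mathcal X$ is simply connected, it is an isomorphism. Therefore $R/Z$ acts simply transitively on the vertices of $\mathcal X$ via $j$. This shows that $j$ is injective, and that its image is a complement to $Q$ in $R\rtimes Q$.
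\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoA}]
The conditions are necessary by Propositions~\ref{iandii}, \ref{oneside}, \ref{forest} and \ref{signs}.

Conversely, assume that they hold. The group $\Sigma'$ centralizes $S$, so there is a natural homomorphism
\[
S\times(G_1\rtimes\Sigma')\longrightarrow O.
\]
Its kernel is finite and its image has finite index. Choose a subgroup $S_0$ of finite index in $S$ that is a direct product of free groups. By Lemma~\ref{twisting}, $S_0\times j(R)$ is a RAAG of finite index in $S\times(G_1\rtimes\Sigma')$. It is torsion-free, so it embeds in $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoB}]
Suppose that $A\le G$ is a RAAG of finite index. Then (i)--(v) hold by Theorem~\ref{teoA}. If $u$ is a pivot and $w\in X_u$, then every element of $G$ has sign $+1$ at $(u,w)$. This contradicts Proposition~\ref{flip}, so there are no pivots.

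Conversely, if there are no pivots, then (iii) and (v) are vacuous. So $G=S\times G_1$, where $G_1$ is a RAAG by Lemma~\ref{explicit}.
\end{proof}

\begin{example}\label{example}
Start with a hexagon $L$ with consecutive vertices $l_1,\dots,l_6$, and join three new vertices $a,b,c$ to $l_1,l_3,l_5$ respectively. Add two vertices $u$ and $w$, each joined to $a$, $b$ and $c$. Finally add a vertex $d$ joined to $a$, $b$ and $w$.

The only dominations in this graph are $u\le w$ and $d\le w$. The only stars with disconnected complement are those of $u$ and $w$:
\[
\Gamma\sm\st(u)=\{w,d\}\sqcup L,\qquad \Gamma\sm\st(w)=\{u\}\sqcup L.
\]
So $u$ is the only pivot, conditions (i)--(iv) hold, and
\[
G=\langle\, t,\lambda,\rho\mid[\lambda,\rho]=1,\ t^{-1}\lambda t=\rho\,\rangle\times\langle\tau_{dw}\rangle.
\]
Condition (v) holds with $\sigma_u$ the inversion of $u$, $w$ and $d$. The construction above gives a subgroup of finite index of $\Out(A_\Gamma)$ that is the direct product of $\Z$ and the RAAG of a path with four vertices. By Theorem~\ref{teoB}, no subgroup of finite index of $G$ is a RAAG.
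\end{example}

\end{document}
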